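\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\slt}{\mathfrak{sl}_3}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Selberg integrals and Hahn polynomials]
{Selberg integrals, Hahn polynomials and the Mukhin--Varchenko conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Singular vectors, master function, Selberg integrals, Whittaker vectors,
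difference equations, Hahn polynomials}

\begin{abstract}
The Mukhin--Varchenko conjecture predicts that the integral of a master function
is a product of gamma functions whenever the corresponding space of singular vectors
in a tensor product of two highest weight modules is one-dimensional. We show that
the conjecture fails for every simple Lie algebra of rank at least two. For a family
of irreducible $\slt$-modules we evaluate the integral over an arbitrary twisted cycle,
up to a periodic factor. It is a product of gamma functions times a Hahn polynomial,
and this polynomial is not a product of linear factors once its degree exceeds one.
The original form of the conjecture, in which the domain is a simplex, fails even when
one of the modules is finite-dimensional.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

We give counterexamples to the conjecture of Mukhin and Varchenko on Selberg-type
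integrals. The obstruction is a polynomial, which arises as the value of a Whittaker
functional on a component of a singular vector.

Let $\g$ be a simple Lie algebra with simple roots $\al_i$, and let $V_1$, $V_2$ be
$\g$-modules with highest weights $\mu$, $\La$. To a list $\beta_1,\dots,\beta_k$ of
simple roots, with repetitions allowed, one assigns the master function
\begin{equation}\label{master}
\Phi(\xi)=\prod_{p=1}^k \xi_p^{-(\mu,\beta_p)}(1-\xi_p)^{-(\La,\beta_p)}
\prod_{p<p'}(\xi_p-\xi_{p'})^{(\beta_p,\beta_{p'})}
\end{equation}
and the integral
\begin{equation}\label{int}
\int_\Delta \Phi(\xi)^{1/\ka}\,d\xi_1\dots d\xi_k\,,\qquad \ka\in\C^\times.
\end{equation}
The conjecture \cite{MV} concerns the case in which the space of singular vectors of
weight $\mu+\La-\sum_p\beta_p$ in $V_1\ox V_2$ is one-dimensional. It says that
\eqref{int} is then an alternating product of gamma functions for a suitable domain
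$\Delta$. In \cite{MV} the domain is a simplex defined by an ordering of the variables
in $(0,1)$. Later statements leave the domain unspecified, see \cite{FW,W1}.

For $\mathfrak{sl}_2$ the conjecture is Selberg's formula. The tensor product of a Verma
module and the vector representation was treated in \cite{MV} for $\mathfrak{sl}_n$ and
in \cite{MT} for the other classical types. For $\La$ proportional to the first
fundamental weight the integral was evaluated in \cite{TV2} for $\slt$ and in \cite{W1}
for $\mathfrak{sl}_n$. In these two papers $\Delta$ is a linear combination of simplices.

In all our examples $V_1$ is a generic Verma module and $V_2$ is irreducible. We regard
\eqref{int} as a function of the exponents $A_i=1-(\mu,\al_i)/\ka$. A {\it gamma product}
is a function
\begin{equation}\label{gp}
e^{\ell_0}\prod_{j=1}^m\Ga(\ell_j)^{\pm1},
\end{equation}
where $\ell_0,\dots,\ell_m$ are affine functions of the $A_i$. Their coefficients may
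depend on $\La$ and $\ka$ in any way. We say that the product has {\it rational slopes}
if the $A_i$ enter $\ell_1,\dots,\ell_m$ with rational coefficients. All the evaluations
mentioned above have rational slopes. We prove three results, one for each reading of the
word ``domain''.

First, let $\g$ have rank at least two. In Theorem \ref{thm real} we give a module $V_2$
and a double integral that satisfy the hypothesis of the conjecture, and for which no
linear combination of real chambers gives a gamma product with rational slopes.

Second, let $\g=\slt$ and $\La=-(1+c)\,\omega_1+c\,\omega_2$, where $\omega_1,\omega_2$
are the fundamental weights. Take $k_1$ variables of type $\al_1$ and $k_2$ variables of
type $\al_2$. The hypothesis of the conjecture holds for all but finitely many $c$.
In Theorem \ref{thm cycle} we show that for every twisted cycle $\Delta$,
\begin{equation}\label{mf}
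\int_\Delta \Phi^{1/\ka}\prod_{p}\frac{d\xi_p}{\xi_p}
=(\text{periodic function})\cdot(\text{gamma product})\cdot P(\mu),
\end{equation}
where $P$ is an explicit polynomial of degree $\min(k_1,k_2)$. The left-hand side is
\eqref{int} up to a shift of $\mu$. If $k_1,k_2\geq2$, then \eqref{mf} is not a gamma
product with any slopes. For example, if $k_1=k_2=2$, $\La=-3\omega_1+2\omega_2$ and
$\mu=x\omega_1+y\omega_2$, then $P$ is the irreducible polynomial
\begin{equation}\label{ex}
6x^2+6xy+y^2-12x-7y+6 .
\end{equation}

Third, let $V_2$ be the six-dimensional $\slt$-module $S^2\C^3$. In Theorem
\ref{thm simplex} we show that the original form of the conjecture fails for this module:
no single simplex gives a product formula.

In the first two results $\La$ is not dominant integral. We make no claim about the
conjecture for linear combinations of simplices when $\La$ is dominant integral.

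The closest earlier evaluation is Warnaar's $\slt$ integral \cite{W2}. There the exponents
of $1-t$, $1-s$, $t-s$ add up to $-1$, where $t,s$ are variables of the two types, and the
answer is a gamma product. The hypothesis of the conjecture holds when these exponents add
up to $0$, and this is the case considered here.

To compute $P$ we apply a Whittaker functional to a singular vector and solve the
resulting recurrence. The functional, the recurrence and their relation to the form
$\prod_p d\xi_p/\xi_p$ are taken from \cite{FSTV}, where $V_2$ is a fundamental
$\mathfrak{gl}_n$-module and the solution is a product over hooks. The gamma factors in
\eqref{mf} come from a case of the dynamical difference equations \cite{TV1,MaV}, which we
derive directly.

\section{Singular vectors}\label{sec 2}

We write $[a]_j=a(a-1)\dots(a-j+1)$, with $[a]_0=1$.

\subsection{Whittaker functional}

Let $e_1,e_2,e_3$ be the matrix units $E_{12},E_{23},E_{13}$ of $\slt$, and let
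$f_1,f_2,f_3$ be their transposes. The element $f_3=[f_2,f_1]$ is central in the Lie
algebra $\n^-$ spanned by $f_1,f_2,f_3$. We normalize $(\al_i,\al_i)=2$.

Let $M$ be the Verma module with highest weight $\mu=x\omega_1+y\omega_2$ and highest
weight vector $v$. Denote by $M[i,j]$ its subspace of weight $\mu-i\al_1-j\al_2$. Put
\[
z=x+y+1,\qquad \sigma_{ij}=i(x-i+1)+j(y-j+1)+ij .
\]
We call $\mu$ {\it generic} if $x,y,z\notin\Z$ and $\sigma_{ij}\neq0$ for all $i,j\geq0$
with $(i,j)\ne(0,0)$.

Let $\psi:U(\n^-)\to\C$ be the algebra homomorphism with $\psi(f_1)=\psi(f_2)=1$. Then
$\psi(f_3)=0$. We regard $\psi$ as a linear function on $M=U(\n^-)v$.

\begin{lem}\label{lem psi}
For $w\in M[i,j]$ we have
\[
\psi\big((e_1+e_2)w\big)=\sigma_{ij}\,\psi(w),\qquad
(f_1e_1+f_2e_2+f_3e_3)\,w=\sigma_{ij}\,w .
\]
\end{lem}

The first formula is from \cite{FSTV}.

\begin{proof}
Let $\beta=i\al_1+j\al_2$. Then $\sigma_{ij}=(\mu+\rho,\beta)-(\beta,\beta)/2$, where
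$\rho=\omega_1+\omega_2$. For $w=f_{a_l}\dots f_{a_1}v$ with all $a_m\in\{1,2\}$,
\[
\psi((e_1+e_2)w)=\sum_m(\mu,\al_{a_m})-\sum_{m'<m}(\al_{a_{m'}},\al_{a_m})=\sigma_{ij}.
\]
The second formula says that the Casimir element acts on $M$ by a scalar.
\end{proof}

\subsection{The module $L$}

Fix positive integers $k_1,k_2$ and a complex number $c$ such that
\begin{equation}\label{c}
c\notin\{-k_1,-k_1+1,\dots,k_2-1\}.
\end{equation}
Put
\[
n=c+k_1-k_2,\qquad d=\min(k_1,k_2),\qquad d'=\max(k_1,k_2).
\]
Let $L$ be the irreducible module with highest weight
$\La=-(1+c)\,\omega_1+c\,\omega_2$. Such modules appear in the classification \cite{BBL}
of modules with one-dimensional weight spaces.

To describe $L$, let $E_{ab}$ act as $u_a\,\partial/\partial u_b$ on the monomials
\[
v_{ij}=u_1^{-1-i}\,u_2^{\,c+i-j}\,u_3^{\,j},\qquad i\in\Z,\quad j\geq0,
\]
and factor out the submodule spanned by those with $i<0$. Then
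\begin{equation}\label{act}
\begin{aligned}
e_1v_{ij}&=(c+i-j)\,v_{i-1,j},&\qquad f_1v_{ij}&=-(i+1)\,v_{i+1,j},\\
e_2v_{ij}&=j\,v_{i,j-1},& f_2v_{ij}&=(c+i-j)\,v_{i,j+1},\\
e_3v_{ij}&=j\,v_{i-1,j-1},& f_3v_{ij}&=-(i+1)\,v_{i+1,j+1}.
\end{aligned}
\end{equation}
The vector $v_{00}$ is singular of weight $\La$, and
\[
f_1^if_2^jv_{00}=(-1)^i\,i!\,[c]_j\,v_{ij},\qquad
e_1^ie_2^jv_{ij}=j!\,[c+i]_i\,v_{00}.
\]
By \eqref{c} these coefficients are nonzero for $i\leq k_1$, $j\leq k_2$. So for such
$i,j$ the vector $v_{ij}$ lies in the submodule generated by $v_{00}$ and survives in its
irreducible quotient $L$. It is a basis of the subspace of $L$ of weight
$\La-i\al_1-j\al_2$.

\subsection{Singular vectors}\label{sec sing}

We recall a standard fact, valid for any $\g$. Let $M$ be an irreducible Verma module with
highest weight $\mu$ and highest weight vector $v$, and let $V$ be a highest weight module.
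Taking the coefficient of $v$ is an isomorphism from the space of singular vectors of
weight $\mu+\nu$ in $M\ox V$ to the subspace of $V$ of weight $\nu$. This holds because
$M$ is isomorphic to its restricted dual, which is cofree over $U(\n^+)$.

Hence, for generic $\mu$, the space of singular vectors of weight
$\mu+\La-k_1\al_1-k_2\al_2$ in $M\ox L$ is one-dimensional. It is spanned by a vector
\begin{equation}\label{w}
w=\sum_{i=0}^{k_1}\sum_{j=0}^{k_2}w_{ij}\ox v_{k_1-i,\,k_2-j},\qquad
w_{ij}\in M[i,j],\quad w_{00}=v.
\end{equation}
We put $w_{ij}=0$ if an index is negative. The equations $e_aw=0$, $a=1,2,3$, read
\begin{equation}\label{eqs}
\begin{aligned}
e_1w_{ij}&=-(n-i+j+1)\,w_{i-1,j},\\
e_2w_{ij}&=-(k_2-j+1)\,w_{i,j-1},\\
e_3w_{ij}&=-(k_2-j+1)\,w_{i-1,j-1}.
\end{aligned}
\end{equation}

\subsection{Recurrence relations}

Define the polynomial
\begin{equation}\label{P}
P(x,y)=\sum_{r=0}^{d}\binom{k_2}{r}\binom{n}{k_1-r}\,[x-n]_r\,[z-r]_{d-r}\,.
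\end{equation}
It equals $\binom{n}{k_1}[z]_d$ times the series
${}_3F_2(-k_1,-k_2,n-x;\,n-k_1+1,-z;\,1)$, which is a Hahn polynomial in $x-n$.

\begin{thm}\label{thm psi}
We have
\[
\psi(w_{k_1k_2})=\frac{(-1)^{k_1+k_2}\,P(x,y)}{[x]_{k_1}\,[y]_{k_2}\,[z]_d}\,.
\]
\end{thm}

For example, if $k_1=k_2=1$, then $P=(c+1)x+cy$. If $k_1=k_2=c=2$, then $P$ is the
polynomial \eqref{ex}.

\begin{proof}
Define $H_{ij}$ by $\psi(w_{ij})=(-1)^{i+j}[k_2]_jH_{ij}/([x]_i[y]_j)$. Add the first two
equations in \eqref{eqs} and apply $\psi$. By Lemma \ref{lem psi},
\begin{equation}\label{rr}
\sigma_{ij}H_{ij}=(n-i+j+1)(x-i+1)H_{i-1,j}+(y-j+1)H_{i,j-1}.
\end{equation}
Together with $H_{00}=1$, this determines all $H_{ij}$. We claim that
\begin{equation}\label{H}
H_{ij}=\sum_{r=0}^{\min(i,j)}T_r\,,\qquad
T_r=\binom{n}{i-r}\frac{[x-n]_r}{r!\,(j-r)!\,[z]_r}\,.
\end{equation}

To check \eqref{rr} for these sums we may treat $n$ as an indeterminate. Lowering $j$ by
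one multiplies $T_r$ by $j-r$. Lowering $i$ by one multiplies $T_r$ by $(i-r)/(n-i+r+1)$.
Write $n-i+j+1=(n-i+r+1)+(j-r)$ and use the identity
\[
\sigma_{ij}-(x-i+1)(i-r)-(y-j+1)(j-r)=r(z+1-r)+(i-r)(j-r).
\]
Then \eqref{rr} becomes
\[
\sum_r r(z+1-r)\,T_r=\sum_r\frac{(i-r)(j-r)(x-n-r)}{n-i+r+1}\,T_r\,.
\]
The $r$-th term on the right equals the $(r+1)$-st term on the left. The first term on the
left and the last term on the right vanish. This proves \eqref{H}, and the theorem is the
case $(i,j)=(k_1,k_2)$.
\end{proof}

\subsection{Factors of $P$}

\begin{thm}\label{thm P}
If $d\geq2$, then $P$ has an irreducible factor of degree at least two.
\end{thm}

\begin{proof}
Use the coordinates $X=x-n$ and $Z=z$. Then $P=\sum_rc_r[X]_r[Z-r]_{d-r}$, where
$c_r=\binom{k_2}{r}\binom{n}{k_1-r}$. By Vandermonde's identity,
$\sum_rc_r=\binom{c+k_1}{k_1}$. By \eqref{c}, this sum and all $c_r$ are nonzero. The
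polynomial $P$ has degree $d$, and
\begin{equation}\label{sides}
P|_{X=0}=c_0[Z]_d\,,\qquad P|_{Z=d-1}=c_d[X]_d\,,\qquad
P|_{X=Z}=\binom{c+k_1}{k_1}[X]_d\,.
\end{equation}
The three lines in \eqref{sides} bound the real triangle with vertices $(0,0)$, $(0,d-1)$,
$(d-1,d-1)$. On each line, $P$ has $d$ simple zeros, namely the integer points of the
corresponding side.

Suppose that $P$ is a product of $d$ linear factors. By \eqref{sides}, the zero line of
each factor meets each of the three lines in exactly one point, and this point is an
integer point of the closed side. So the zero line is real, it meets all three sides, and
it contains none of them. Therefore it passes through exactly one vertex. Each vertex lies
on exactly one zero line, since the zeros in \eqref{sides} are simple. Hence $d=3$, and the
zero lines are the medians of the triangle.

The top degree part $\sum_rc_rX^rZ^{3-r}$ of $P$ is then proportional to
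\[
(Z-2X)(Z+X)(2Z-X)=2Z^3-3XZ^2-3X^2Z+2X^3 .
\]
On the other hand,
\[
\frac{c_{r+1}}{c_r}=\frac{(3-r)(d'-r)}{(r+1)(n-k_1+r+1)}\,.
\]
The equation $c_1/c_0=-3/2$ gives $n-k_1=-2d'-1$, and the equation $c_2/c_1=1$ gives
$n-k_1=d'-3$. Thus $3d'=2$, a contradiction.
\end{proof}

\subsection{Linear map $\pi$}

The vectors $f_1^af_3^rf_2^bv$ form a basis of $M$. Define a linear map
$\pi:M\to\C[f_1,f_3]$ by
\[
\pi(f_1^af_3^rv)=(-f_1)^a(-f_3)^r,\qquad \pi(f_1^af_3^rf_2^bv)=0\quad\text{for } b>0.
\]

\begin{thm}\label{thm pi}
We have
\[
\sum_{i,j}\pi(w_{ij})\,v_{k_1-i,\,k_2-j}
=\frac{[x-n]_{k_1}\,[z-k_2]_{k_1}}{[x]_{k_1}\,[z]_{k_1}}\;v_{k_1k_2}\,.
\]
\end{thm}

\begin{proof}
The kernel $U(\n^-)f_2v$ of $\pi$ is stable under $\n^-$. It is also stable under $e_1$,
since $e_1f_2v=0$ and $[e_1,f_3]=-f_2$. Modulo this kernel,
\[
e_1f_1^af_3^rv\equiv a(x-r-a+1)f_1^{a-1}f_3^rv,\qquad f_2f_1f_3^{r-1}v\equiv f_3^rv .
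\]
Moreover, $w_{ij}\equiv0$ for $i<j$, and $w_{a+r,r}\equiv q_{ar}f_1^af_3^rv$ for some
numbers $q_{ar}$. The first equation in \eqref{eqs} gives
\[
a(x-r-a+1)\,q_{ar}=-(n-a+1)\,q_{a-1,r}\,.
\]

Next multiply the three equations \eqref{eqs} for $i=j=r$ by $f_1,f_2,f_3$ and add them.
This is the recursion of \cite{ABRR}. By Lemma \ref{lem psi},
\[
r(z+1-r)\,q_{0r}=-(k_2-r+1)(q_{1,r-1}+q_{0,r-1})
=-(k_2-r+1)\,\frac{x-n-r+1}{x-r+1}\,q_{0,r-1}\,.
\]
Since $q_{00}=1$, we obtain
\[
q_{ar}=(-1)^{a+r}\,\frac{[n]_a\,[k_2]_r\,[x-n]_r}{a!\,r!\,[x]_{a+r}\,[z]_r}\,.
\]

By \eqref{act}, the sum in the theorem is $\sum_{a,r}q_{ar}[k_1]_{a+r}$ times $v_{k_1k_2}$.
We use the Chu--Vandermonde identity
\[
\sum_{a}(-1)^a\binom{K}{a}\frac{[p]_a}{[q]_a}=\frac{[q-p]_K}{[q]_K}
\]
twice. With $(K,p,q)=(k_1-r,n,x-r)$ it gives
\[
\sum_{a,r}q_{ar}[k_1]_{a+r}
=\frac{[x-n]_{k_1}}{[x]_{k_1}}\sum_r(-1)^r\binom{k_1}{r}\frac{[k_2]_r}{[z]_r}\,.
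\]
With $(K,p,q)=(k_1,k_2,z)$ it evaluates the remaining sum.
\end{proof}

\section{Integrals over cycles}

We keep the notation of Section \ref{sec 2} and put $\ga=1/\ka$.

\subsection{Twisted cycles}

Let $\xi=(\xi_1,\dots,\xi_k)=(t_1,\dots,t_{k_1},s_1,\dots,s_{k_2})$, where the $t_a$ have
type $\al_1$ and the $s_b$ have type $\al_2$. The function $\Phi^\ga$ defines a rank one
local system on the complement in $\C^k$ of the hyperplanes $\xi_p=0$, $\xi_p=1$,
$\xi_p=\xi_{p'}$. The shifts $x\mapsto x+\ka$ and $y\mapsto y+\ka$ divide $\Phi^\ga$ by
$\prod_at_a$ and $\prod_bs_b$, respectively. So they do not change the local system.

We call a meromorphic function of $(x,y)$ {\it periodic} if it has period $N\ka$ in each
variable for some positive integer $N$. By a {\it cycle} $\Delta$ we mean a finite linear
combination, with periodic coefficients, of smooth singular $k$-simplices in the
complement, whose twisted boundary vanishes for generic $(x,y)$. Each simplex carries
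fixed branches of the logarithms of the linear factors of $\Phi$. This includes the usual
families of twisted cycles, whose coefficients are rational functions of the monodromy.

\subsection{Weight function}

Let $f_{(p)}$ be $f_1$ or $f_2$ according to the type of $\xi_p$. Let
$\ep_1,\dots,\ep_k$ be commuting variables with $\ep_p^2=0$. For $u\in\C$ put
\[
\Omega(u)=1+\sum_{l\geq1}\ \sum_{p_1,\dots,p_l}
\frac{\ep_{p_1}\dots\ep_{p_l}\;f_{(p_l)}\dots f_{(p_1)}}
{(\xi_{p_l}-\xi_{p_{l-1}})\dots(\xi_{p_2}-\xi_{p_1})(\xi_{p_1}-u)}\,,
\]
where $p_1,\dots,p_l$ are distinct. The {\it weight function} $W(\xi)\in M\ox L$ is the
coefficient of $\ep_1\dots\ep_k$ in $\Omega(0)v\ox\Omega(1)v_{00}$.

The basic identity of \cite{SV} is
\begin{equation}\label{SV}
e_iW=-\sum_{p\,:\,\beta_p=\al_i}\frac{\partial\log\Phi}{\partial\xi_p}\;W^{(p)},
\qquad i=1,2,
\end{equation}
where $W^{(p)}$ is the weight function of the variables other than $\xi_p$. To check it,
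let $e_i$ remove the letter $f_{(p)}$ from a word and sum over the positions of that
letter. The sum telescopes. Since $W^{(p)}$ does not depend on $\xi_p$, the form
$\Phi^\ga e_iW\,d\xi$ is exact.

We also need the expansion of $\Omega$ in a Poincar\'e--Birkhoff--Witt basis, cf.\
\cite{MaV,RSV}. Write $\ep_a$ for the variable attached to $t_a$ and $\eta_b$ for the one
attached to $s_b$. Put
\[
n_a=f_1+\sum_b\frac{\eta_bf_3}{s_b-t_a}\,,\qquad
\Omega'(u)=\prod_a\Big(1+\frac{\ep_an_a}{t_a-u}\Big),\qquad
\Omega''(u)=\prod_b\Big(1+\frac{\eta_bf_2}{s_b-u}\Big).
\]
The elements $n_a$ commute with each other.

\begin{lem}\label{lem pbw}
We have $\Omega(u)=\Omega'(u)\,\Omega''(u)$.
\end{lem}

\begin{proof}
By induction on $k$, the function $\Omega$ is determined by the relation
\[
\Omega(u)=1+\sum_p\frac{\ep_p}{\xi_p-u}\,\big(\Omega|_{\ep_p=0}\big)(\xi_p)\,f_{(p)}\,.
\]
The product $\Omega'\Omega''$ is rational in $u$, equals $1$ at infinity, and has simple
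poles at the points $\xi_p$. Its residue at $u=s_b$ has the required form because
$\eta_b^2=0$. Its residue at $u=t_a$ has the required form because
$n_a\Omega''(t_a)=\Omega''(t_a)f_1$.
\end{proof}

\subsection{Evaluation of the integral}

For a cycle $\Delta$ put
\[
I(x,y)=\int_\Delta\Phi^\ga\,\frac{d\xi_1\dots d\xi_k}{\xi_1\dots\xi_k}\,.
\]
The integral \eqref{int} has the form $I(x-\ka,y-\ka)$. Define
\begin{multline*}
G(x,y)=\prod_{i=0}^{k_1-1}\frac{\Ga(-\ga(x-i))}{\Ga(1-\ga(x-n-i))}\;
\prod_{i=0}^{k_2-1}\frac{\Ga(-\ga(y-i))}{\Ga(1-\ga(y+n+1-i))}\\
\times\prod_{i=0}^{d-1}\frac{\Ga(-\ga(z-i))}{\Ga(1-\ga(z-d'-i))}\,.
\end{multline*}

\begin{thm}\label{thm cycle}
Let $c$ satisfy \eqref{c}, let $\ka\neq0$, and let $\Delta$ be a cycle. Then
\begin{equation}\label{IGP}
I(x,y)=\varphi(x,y)\,G(x,y)\,P(x,y)
\end{equation}
for a periodic function $\varphi$. If $k_1,k_2\geq2$, then $I$ is not a gamma product.
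\end{thm}

\begin{proof}
Let $\mu$ be generic. By \eqref{SV} the integral of $\Phi^\ga W\,d\xi$ is a singular
vector. Hence
\begin{equation}\label{Jw}
\int_\Delta\Phi^\ga W\,d\xi=J(x,y)\,w
\end{equation}
for a scalar $J(x,y)$. Comparing the coefficients of $v$, we see that
$J(x,y)\,v_{k_1k_2}$ is the coefficient of $\ep_1\dots\ep_k$ in
$\int_\Delta\Phi^\ga\,\Omega(1)v_{00}\,d\xi$.

Now compare the coefficients of $v_{00}$ in \eqref{Jw} and apply $\psi$. By Lemma
\ref{lem pbw} we have $\psi(\Omega(0))=\prod_p(1+\ep_p/\xi_p)$. So Theorem \ref{thm psi}
gives
\begin{equation}\label{IJ}
I(x,y)=\frac{(-1)^{k_1+k_2}\,P(x,y)}{[x]_{k_1}[y]_{k_2}[z]_d}\;J(x,y).
\end{equation}

Next we shift $x$ by $\ka$, keeping the coefficients of $\Delta$ fixed. This divides the
integrand of $J$ by $\prod_at_a$, which amounts to replacing each $\ep_a$ by $\ep_a/t_a$
in $\Omega(1)$. We have
\[
\frac1{t_a(t_a-1)}=\frac1{t_a-1}-\frac1{t_a}\,.
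\]
So by Lemma \ref{lem pbw} the replacement turns $\Omega(1)$ into
\[
\Omega'(0)^{-1}\,\Omega(1)=\pi\big(\Omega(0)v\big)\,\Omega(1).
\]
Therefore $J(x+\ka,y)\,v_{k_1k_2}$ is the image of \eqref{Jw} under the map
$w'\ox w''\mapsto\pi(w')\,w''$. By Theorem \ref{thm pi},
\begin{equation}\label{dx}
J(x+\ka,y)=\frac{[x-n]_{k_1}[z-k_2]_{k_1}}{[x]_{k_1}[z]_{k_1}}\;J(x,y).
\end{equation}
The diagram automorphism of $\slt$ replaces $(x,y,k_1,k_2,c,n)$ by
$(y,x,k_2,k_1,-1-c,-1-n)$. It preserves \eqref{c} and changes $J$ by a constant factor.
Hence
\begin{equation}\label{dy}
J(x,y+\ka)=\frac{[y+n+1]_{k_2}[z-k_1]_{k_2}}{[y]_{k_2}[z]_{k_2}}\;J(x,y).
\end{equation}

Note that
\[
\frac{[z-k_2]_{k_1}}{[z]_{k_1}}=\frac{[z-k_1]_{k_2}}{[z]_{k_2}}=\frac{[z-d']_d}{[z]_d}\,.
\]
It follows that the function $[x]_{k_1}[y]_{k_2}[z]_d\,G(x,y)$ also satisfies \eqref{dx}
and \eqref{dy}. Iterate these equations $N$ times, where $N\ka$ is a period of the
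coefficients of $\Delta$. We find that the ratio of $J$ to this function is periodic.
Together with \eqref{IJ} this proves \eqref{IGP}.

Finally, let $d\geq2$ and suppose that $I$ is a gamma product. The zeros and poles of a
gamma product lie on lines, so the same is true of $\varphi P=I/G$. By Theorem
\ref{thm P}, the polynomial $P$ vanishes on an irreducible curve $Y$ that is not a line.
Then $\varphi$ has a pole along $Y$, and hence along every translate $Y+(mN\ka,0)$,
$m\in\Z$. So $P$ vanishes on all these translates. They are pairwise distinct, since an
irreducible curve invariant under a nonzero translation is a line. This is impossible.
\end{proof}

\begin{rem}
The integral depends only on the simple roots that occur among the $\beta_p$. So Theorem
\ref{thm cycle} applies to every $\g$ whose Dynkin diagram contains $A_2$.
\end{rem}

\section{Integrals over real domains}

A real chamber need not define a cycle, because its closure can meet an edge of the
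arrangement around which the local system has trivial monodromy. Such domains require a
separate argument.

\subsection{A double integral}

Let $\g$ have rank at least two, and let $\al_1,\al_2$ be simple roots with
$b=(\al_1,\al_2)\neq0$. Choose $\La$ so that the numbers $l_i=(\La,\al_i)$ satisfy
\begin{equation}\label{La}
l_1+l_2=b,\qquad l_1l_2\neq0,\qquad l_1/l_2\notin\mathbb Q .
\end{equation}
Let $V_2$ be the irreducible module with highest weight $\La$ and highest weight vector
$v_\La$. For a suitable normalization of the generators, the Gram matrix of
$f_1f_2v_\La$ and $f_2f_1v_\La$ with respect to the Shapovalov form is
\[
\begin{pmatrix}l_2(l_1-b)&l_1l_2\\ l_1l_2&l_1(l_2-b)\end{pmatrix}.
\]
It has rank one by \eqref{La}. So the weight $\La-\al_1-\al_2$ has multiplicity one in
$V_2$. By Section \ref{sec sing}, the hypothesis of the conjecture holds for $V_2$, a
generic Verma module $V_1$, and $(\beta_1,\beta_2)=(\al_1,\al_2)$.

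Put $A=A_1$, $B=A_2$, $p=-l_1/\ka$, $q=-l_2/\ka$, $r=b/\ka$. Then $p+q+r=0$. The lines
$t=0$, $t=1$, $s=0$, $s=1$, $t=s$ divide $\R^2$ into twelve chambers. On each chamber $D$
fix a branch of the integrand and put
\[
\av f=\int_D f\;t^{A}s^{B}(1-t)^p(1-s)^q(t-s)^r\,\frac{dt\,ds}{ts}\,,\qquad
F_D(A,B)=\av1 .
\]
Thus $F_D$ is the integral \eqref{int} over $D$. Where the integrals diverge, they are
defined by analytic continuation as explained in Section \ref{sec diff}.

\begin{thm}\label{thm real}
Assume \eqref{La}, and let $\ka$ be such that $p,q,r\notin\Z$. Let $F=\sum_Da_DF_D$, where
the coefficients $a_D$ are meromorphic functions of $(A,B)$ with a common positive integer
period in $A$. Then $F$ is not a gamma product with rational slopes.
\end{thm}

In particular, the theorem covers all linear combinations of integrals of $|\Phi|^{1/\ka}$
over chambers with coefficients independent of $\mu$. Indeed, $|\Phi|^{1/\ka}$ differs from
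a branch of $\Phi^{1/\ka}$ by a factor of period two in $A$.

\subsection{Difference equation}\label{sec diff}

For the moment let $A,B,p,q,r$ be independent, and put $R=A+B+r$ and $\theta=p+q+r$.
Blow up the points $(0,0)$, $(1,1)$, $(\infty,\infty)$ of
$\mathbb P^1\times\mathbb P^1$. This gives the moduli space $\overline M_{0,5}$, in which
each chamber is a pentagon whose sides lie on a divisor with normal crossings.

The exponents of the integrand along the five sides are independent linear forms. For
example, they are $A,R,r,\theta,q$ for the chamber $0<t<s<1$, and the other chambers are
obtained from this one by the action of $S_5$. Let $f$ be a rational function with poles on
the five lines. If all five exponents have large real parts, then $\av f$ converges and we
may integrate by parts. By the normal crossing property, $\av f$ continues meromorphically
to $\C^5$, with at most simple poles along hyperplanes on which one of the five exponents
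is an integer.

Put $T=t/(1-t)$ and $S=s/(1-s)$. The exponent $\theta$ belongs to the exceptional curve
over $(1,1)$. The form $f\,dt\,ds$ is regular along this curve for $f=1,T,S,tS$, and it has
a simple pole there for $f=TS$. So for the first four functions $\av f$ has no pole along
$\theta=0$, and neither has $\theta\av{TS}$. On the hyperplane $\theta=0$ we define
\[
X_D=\av T,\qquad \delta_D=\theta\av{TS}\big|_{\theta=0}\,.
\]
For fixed $p,q,r\notin\Z$ with zero sum, $F_D$, $X_D$, $\delta_D$ are meromorphic
functions of $(A,B)$. Let $\tau$ denote the shift $A\mapsto A+1$.

\begin{lem}\label{lem diff}
If $p+q+r=0$, then $\tau\delta_D=\delta_D$ and
\begin{gather}
AR\,F_D=(Ap-Bq)\,X_D+q\,\delta_D\,,\label{FX}\\
(A+1-q)(A+B+1)\,\tau X_D=(A+1)(R+1)\,X_D-q\,\delta_D\,.\label{XX}
\end{gather}
\end{lem}

\begin{proof}
Let $U=t/(t-s)$. Integration by parts in $t$ and in $s$ gives
\[
\av{(A-pT+rU)\,g(s)}=0,\qquad \av{(B-qS+r(1-U))\,h(t)}=0 .
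\]
Add these identities, first for $g=h=1$ and then for $g=S$, $h=T$. Since
$US+(1-U)T=-TS$, we get
\[
p\av T+q\av S=R\av1,\qquad B\av T+A\av S=\theta\av{TS}.
\]
Eliminating $\av S$ and setting $\theta=0$ gives \eqref{FX}.

We have $\tau\av f=\av{tf}$ and $T-tT=t$. Hence $\av{TS}-\tau\av{TS}=\av{tS}$, and so
$\tau\delta_D=\delta_D$. Similarly, $X_D-\tau X_D=\tau F_D$. Substitute this into the shift
of \eqref{FX}. The result is \eqref{XX}, because
\[
(A+1)(R+1+p)-Bq=(A+1-q)(A+B+1).\qedhere
\]
\end{proof}

Let $K=\C(A,B)$, and let $E$ be the $K$-vector space with basis $X,\delta$. Extend $\tau$
to a semilinear bijection of $E$ by the equations of Lemma \ref{lem diff}. That is,
$\tau\delta=\delta$ and $\tau X=\chi X+\chi'\delta$, where
\[
\chi=\frac{(A+1)(R+1)}{(A+1-q)(A+B+1)}\,,\qquad \chi'=\frac{-q}{(A+1-q)(A+B+1)}\,.
\]

\begin{lem}\label{lem line}
Let $p,q,r\notin\Z$ and $N\geq1$. Then $K\delta$ is the only $\tau^N$-stable line in $E$.
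\end{lem}

\begin{proof}
Any other line is spanned by $X-Z\delta$ with $Z\in K$. If two such lines were
$\tau^N$-stable, then the difference $Z'\neq0$ of the corresponding functions would satisfy
\[
\tau^NZ'/Z'=\chi\cdot\tau\chi\cdots\tau^{N-1}\chi=1-Np/A+O(A^{-2}).
\]
Then $Z'$ would have degree $-p$ in $A$, which is not an integer. So there is at most one
such line. Since $\tau$ permutes the $\tau^N$-stable lines and fixes $K\delta$, this line
is $\tau$-stable. This means that
\begin{equation}\label{Z}
(A+1-q)(A+B+1)\,Z(A+1)-(A+1)(A+B+r+1)\,Z(A)=-q .
\end{equation}

Regard $Z$ as a function of $A$ over the algebraic closure of $\C(B)$. Suppose that $Z$ has
a pole. In the class of this pole modulo $\Z$, let $A'$ be the first pole and $A''$ the
last one. Considering \eqref{Z} at $A'-1$ and at $A''$, we get
\[
A'\in\{q,\,-B\},\qquad A''\in\{-1,\,-B-r-1\}.
\]
But then $A'-A''\notin\Z$. So $Z$ is a polynomial in $A$, and $Z\neq0$ since $q\neq0$.
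Let $m$ be its degree. The coefficient of $A^{m+1}$ on the left of \eqref{Z} is $m+p$ times
the leading coefficient of $Z$. It is nonzero, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm real}}

Suppose that $F$ is a gamma product with rational slopes. Choose a period $N$ of the
coefficients $a_D$ that is divisible by the denominators of all the slopes. Then
$Q=\tau^NF/F$ is a rational function whose zeros and poles lie on lines of rational slope.
Here we count the lines $A=\mathrm{const}$ among the lines of rational slope.

Define a $K$-linear map $\operatorname{ev}$ from $E$ to the meromorphic functions of
$(A,B)$ by
\[
\operatorname{ev}(X)=\sum_Da_DX_D\,,\qquad \operatorname{ev}(\delta)=\sum_Da_D\delta_D\,.
\]
It commutes with $\tau^N$. By \eqref{FX} we have $F=\operatorname{ev}(f)$, where
\[
f=\frac{(Ap-Bq)\,X+q\,\delta}{AR}\,.
\]
The element $\tau^Nf-Qf$ lies in the kernel of $\operatorname{ev}$. It is nonzero, since
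the line $Kf$ is not $\tau^N$-stable by Lemma \ref{lem line}. As $F\neq0$, the kernel is a
$\tau^N$-stable line. Hence the kernel is $K\delta$, and
\[
Q=\frac{Ap-Bq+Np}{Ap-Bq}\cdot\frac{AR}{(A+N)(R+N)}\cdot\prod_{j=0}^{N-1}\tau^j\chi\,.
\]
So $Q$ has a pole along the line $Ap=Bq$. The slope of this line is not rational, since
$p/q=l_1/l_2$. This contradiction proves the theorem. \qed

\subsection{An example}

The linear factor $Ap-Bq$ is the polynomial $P$ of Theorem \ref{thm psi} for $k_1=k_2=1$,
up to a constant. It is visible in the following convergent integral.

\begin{prop}
Let $p,q>0$, $r=-p-q>-1$ and $A,B>1$. Put
\[
\phi=t^{A-1}s^{B-1}(1-t)^p(1-s)^q|t-s|^r .
\]
Then
\begin{multline*}
\sin(\pi q)\int_{0<t<s<1}\phi\,dt\,ds-\sin(\pi p)\int_{0<s<t<1}\phi\,dt\,ds\\
=\frac{\pi\,(Bq-Ap)\,\Ga(A)\,\Ga(B)\,\Ga(A+B+r)}{\Ga(A+1-q)\,\Ga(B+1-p)\,\Ga(A+B+1)}\,.
\end{multline*}
\end{prop}

\begin{proof}
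Scaling the variables $1-t$ and $1-s$ shows that $\delta_D$ equals
$\Ga(q)\Ga(r+1)/\Ga(1-p)$ for the first triangle and $\Ga(p)\Ga(r+1)/\Ga(1-q)$ for the
second. So the given combination has $\delta=0$. By Lemma \ref{lem diff}, the ratio of the
two sides has period one in $A$.

On the left, integrate first over $s$. The result is $t^{A-1}(1-t)^p$ times a function of
$t$ that tends to $-\sin(\pi p)\,\Ga(B)\Ga(1-p)/\Ga(B+1-p)$ as $t\to1$. It follows that, as
$A\to+\infty$, both sides are asymptotic to
\[
-\pi p\,A^{-p-1}\,\Ga(B)/\Ga(B+1-p).
\]
Hence the ratio equals $1$.
\end{proof}

\subsection{Simplices}

Let $\g=\slt$, $\La=2\omega_1$ and $V_2=S^2\C^3$. Take two variables of type $\al_1$ and
one of type $\al_2$. All weights of $V_2$ have multiplicity one, and $\La-2\al_1-\al_2$ is
a weight. So the hypothesis of the conjecture holds for a generic Verma module $V_1$.

We regard the integral of $|\Phi|^\ga$ over a simplex as a function $F(A,B,\ga)$, where
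$A=A_1$ and $B=A_2$. In \cite{MV} the product formula is required to hold uniformly in the
weights and in $\ka$. We allow it to contain an arbitrary function of $\ka$ as a factor.

\begin{thm}\label{thm simplex}
There is no ordering of the three variables in $(0,1)$ for which $F$ has the form
$h(\ga)\,e^{\ell_0}\prod_j\Ga(\ell_j)^{\pm1}$, where $\ell_0,\ell_1,\dots$ are affine
functions of $(A,B,\ga)$.
\end{thm}

\begin{proof}
For $A,B>0$ the function $F$ is holomorphic and nonzero near $\ga=0$. Put
\[
H(A,B)=\partial_\ga\log F\big|_{\ga=0}\,.
\]
Suppose that $F$ has the stated form, and absorb into $h$ all factors independent of
$(A,B)$. Then $H$ is a constant plus a linear combination, with constant coefficients, of
functions $(\Ga'/\Ga)(\ell_j(A,B,0))$. So the residue of $H$ along any line is constant on
that line. We show that this is not the case.

Number the variables so that $0<\xi_1<\xi_2<\xi_3<1$, and put $\xi_4=1$, $\beta_4=-\La$.
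Let $\lambda_m$ be the sum of the exponents $A$ or $B$ attached to $\xi_1,\dots,\xi_m$. In
the coordinates $u_m=\xi_m/\xi_{m+1}$ the simplex is the unit cube. At $\ga=0$ the
integrand is $\prod_mu_m^{\lambda_m-1}du_m$. For $i\leq j$ we have
$\xi_{j+1}-\xi_i=\xi_{j+1}(1-u_i\dots u_j)$. Expanding the logarithms, we get
\[
H=\sum_{m=1}^3\frac{b_m}{\lambda_m}
-\sum_{1\leq i\leq j\leq3}(\beta_i,\beta_{j+1})
\sum_{l\geq1}\frac1l\prod_{m=i}^j\frac{\lambda_m}{\lambda_m+l}
\]
with some constants $b_m$. The series continues $H$ meromorphically to $\C^2$.

There are three orderings of the types. The table gives, for each of them, a line and the
residue of $H$ along it, computed from the terms with $l=1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
(\beta_1,\beta_2,\beta_3)&(\lambda_1,\lambda_2,\lambda_3)&\text{line}&\text{residue}\\
\hline
(\al_2,\al_1,\al_1)&(B,\,A+B,\,2A+B)&2A+B+1=0&-4-2/A\\
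(\al_1,\al_2,\al_1)&(A,\,A+B,\,2A+B)&A+1=0&-1+2/B\\
(\al_1,\al_1,\al_2)&(A,\,2A,\,2A+B)&2A+B+1=0&-4A/(A+1)
\end{array}
\]
None of these residues is constant.
\end{proof}

\end{document}
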